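\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\bs}{\par\bigskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\dd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title[Hodge ideals without Hodge modules]{Hodge ideals and microlocal $V$-filtration without Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Saito proved that the Hodge ideals of a reduced divisor agree, modulo the ideal of the divisor, with the integer steps of the microlocal $V$-filtration. We give a short proof that starts from the birational definition of the Hodge ideals and uses no Hodge modules. Their role is taken by the torsion-freeness of one Koszul cohomology module, which follows from Akizuki-Nakano vanishing, duality and a dimension count.
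\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $X$ be a smooth complex variety of dimension $n$, and $D\subset X$ a reduced divisor with ideal sheaf $\I_D$. Musta\c{t}\u{a} and Popa \cite{MP1} define the {\it Hodge ideals} $\I^{(D,p)}\subset\OO_X$ by a log resolution, see (1.2), and show that $\I^{(D,p)}((p+1)D)$ is the $p$th step of the Hodge filtration on $\OO_X(*D)$. A local equation $f$ of $D$ also gives the {\it microlocal $V$-filtration} $\Vt$ on $\OO_X$, see \cite{Sa4} and (1.1). The subject of this note is the following result of Saito \cite[Theorem~1]{Sa6}.
\msn
{\bf Theorem~1.} {\it For every $p\ges 0$,}
$$\I^{(D,p)}+\I_D=\Vt^{p+1}\OO_X+\I_D.\leqno(1)$$
\sk
Let $V$ be the Kashiwara-Malgrange filtration on the graph module $B=\bigoplus_{k\ges 0}\OO_X\dt^k\delta$ of $f$. The ideal $\Vt^{p+1}\OO_X$ consists of the top coefficients $h_p$ of the elements $\sum_{k\les p}h_k\dt^k\delta$ of $V^1B$. So Theorem~1 is the reduction modulo $f$ of the next formula. This formula is implicit in \cite[2.1]{Sa6} and is stated in \cite[Theorem~A$'$]{MP2}; it is what we actually prove.
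\msn
{\bf Theorem~2.} {\it For every $p\ges 0$,}
$$\I^{(D,p)}=\Bigl\{\,\sum_{k=0}^pk!\,f^{p-k}h_k\ \Big|\ \sum_{k=0}^ph_k\dt^k\delta\in V^1B\Bigr\}.\leqno(2)$$
\sk
The proofs in \cite{Sa6}, \cite{MP2}, \cite[2.4]{JKSY} and \cite{DY} all rest on Saito's formula for the Hodge filtration of an open direct image in terms of $V$ (see \cite[3.2]{Sa1}, \cite[Proposition~4.2]{Sa3}). The most direct version, indicated by Davis and Yang after \cite[Corollary~1.2]{DY}, reads (2) as the evaluation of $f^s$ at $s=-1$, and we borrow this point of view. Saito's formula, however, already contains the whole difficulty, see the Remark in (2.3). That it holds for the filtration defined by a resolution depends on the construction of mixed Hodge modules and on their direct image theorem \cite{Sa1}, \cite{Sa2}.
\sk
The simplification offered here is to dispense with that formula and with the theory behind it. We twist the complex defining the Hodge ideals by $f^z$, with $z$ a variable. A residue homotopy shows that the twisted complex gives $V^1B$, and setting $z=0$ gives back the Hodge ideals. The two filtrations match because $f$ is a non-zero-divisor on $\HH^0$ of the graded complex, which is a Koszul complex. Besides the definitions, we need only the logarithmic Akizuki-Nakano vanishing theorem and duality for coherent sheaves.
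\sk
The individual tools are old. The use of a resolution to control $\D_X[s]f^s$, and the conormal dimension count, go back to Kashiwara \cite{Ka1}. For the residue homotopy see \cite[Section~2]{EV}. Vanishing and duality are combined as in the standard proof that rational singularities are Cohen-Macaulay. Closely related logarithmic complexes resolve the $V$-filtration of a normal crossing divisor in the work of Chen and Musta\c{t}\u{a} \cite[Section~4]{CM}, who pass to $X$ by Saito's strictness theorem. What seems to be new is the argument in (2.2), which makes that theorem unnecessary.
\sk
Section~1 contains the definitions and the vanishing theorem, and Section~2 the proof.
\bs\bs
\centerline{\bf 1. $V$-filtration and logarithmic complexes}
\bsn
This section fixes notation and states the standard facts to be used. The theorems are local, so we take $X={\rm Spec}\,R$ with \'etale coordinates $x_1,\dots,x_n$ and $D={\rm div}\,f$. Put $\dd_j=\dd/\dd x_j$, $\D=\Gamma(X,\D_X)$ and $U=X\setminus D$, and trivialize $\omega_X$ by $dx=dx_1\wedge\dots\wedge dx_n$.
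\msn
{\bf 1.1.~$V$-filtration.} Following Malgrange \cite{Ma}, consider the $\D[z]$-module $M=R_f[z]f^z$. Let $t$ be the $\D$-linear automorphism $h(z)f^z\mapsto h(z+1)f^{z+1}$, and set $\dt=-t^{-1}z$ and $\delta=f^{z-1}$. (Our $z=-t\dt$ is the usual $s+1$.) Then
$$\dt^k\delta=(1-z)(2-z)\cdots(k-z)\,f^{z-k-1},\leqno(1.1.1)$$
and the graph module is $B=\bigoplus_{k\ges0}R\,\dt^k\delta\subset M$. We filter $M$ by the degree in $z$, so that $B\cap F_pM=\bigoplus_{k\les p}R\,\dt^k\delta$.
\sk
The filtration $V$ of \cite{Ka2}, \cite{Ma} is an exhaustive decreasing filtration of $B$, indexed discretely by $\Q$, by finitely generated $\D\langle z,t\rangle$-modules. It satisfies $tV^\alpha\subset V^{\alpha+1}$, with equality for $\alpha>0$, and $z+\alpha-1$ is nilpotent on $\Gr_V^\alpha B$. On $\widetilde B=\bigoplus_{k\in\Z}R\,\dt^k\delta$ one sets
$$V^{p+1}\widetilde B=\dt^{-p}\bigl(V^1B\oplus\textstyle\bigoplus_{k<0}R\,\dt^k\delta\bigr),$$
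and $\Vt$ is the induced filtration on the graded piece $R$ of order $0$ in $\dt$. In other words,
$$\Vt^{p+1}R=\bigl\{h_p\bigm|\textstyle\sum_{k=0}^ph_k\dt^k\delta\in V^1B\bigr\}.\leqno(1.1.2)$$
We use the uniqueness of $V$ in the following familiar form.
\msn
{\bf Lemma.} {\it $V^1B$ is the only subspace $L\subset M$ such that
\sk
{\rm(a)} $L$ is a finitely generated $\D\langle z,t\rangle$-submodule,
\sk
{\rm(b)} $\bigcup_kt^{-k}L=M$,
\sk
{\rm(c)} $b(z)L\subset tL$ for a nonzero polynomial $b$ with all its roots in $(-1,0]$.}
\msn
{\it Proof.} Every element of $M$ is sent into $B$ by a power of $t$, so $V^1B$ satisfies (a)--(c) by the properties just listed. Suppose $L$ and $L'$ both do. Then $t^kL\subset L'$ for some $k\ges0$, so $L/(L\cap L')$ is a quotient of $L/t^kL$ and a submodule of $t^{-k}L'/L'$. As $t^jb(z)=b(z+j)t^j$, the first of these is killed by a polynomial with roots $\les0$, and the second by one with roots $>0$. Hence $L\subset L'$, and $L=L'$ by symmetry.\qed
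\msn
{\bf 1.2.~Logarithmic complexes and Hodge ideals.} Let $\pi:Y\to X$ be a log resolution of $D$ obtained by blowing up smooth centers lying over $D$, and view $U$ as an open subset of $Y$. Write
$$g=f\circ\pi,\qquad\pi^*D=\textstyle\sum_iN_iE_i,\qquad E=\sum_iE_i.$$
For an integral divisor $A=\sum_ia_iE_i$, let $C_A$ be the complex of sheaves of right $\D[z]$-modules on $Y$ given by
$$\begin{gathered}C_A^k=\Omega_Y^{n+k}(\log E)(-A)\otimes_R\D[z]\qquad(-n\les k\les0),\\
\nabla(\eta\otimes P)=d\eta\otimes P+\tfrac{dg}g\wedge\eta\otimes zP+\textstyle\sum_jdx_j\wedge\eta\otimes\dd_jP.\end{gathered}$$
If $\eta\otimes\dd^\nu$ is written as $\eta\,\xi^\nu$, with variables $\xi=(\xi_1,\dots,\xi_n)$, this becomes
$$\begin{gathered}C_A=\bigl(\Omega_Y^{n+\bullet}(\log E)(-A)[\xi,z],\ d+\sigma\wedge\bigr),\\ \sigma=\textstyle\sum_j\xi_j\,dx_j+z\,dg/g.\end{gathered}\leqno(1.2.1)$$
Put $C=C_0$, and let $F_pC^k$ be the part of degree $\les p+k$ in $(\xi,z)$. The $F_pC$ are subcomplexes, and $F_{-1}C=0$.
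\sk
We write $\HH^k$ for Zariski hypercohomology, taken on $Y$ unless otherwise indicated. Since $U$ is affine, $\HH^0(U,C_A)$ is the quotient of $R_f\,dx\otimes_R\D[z]$ by the image of $\nabla$. Let $P\mapsto P^*$ be the anti-involution of $\D[z]$ that fixes $R[z]$ and sends $\dd_j$ to $-\dd_j$. The surjection
$$R_f\,dx\otimes_R\D[z]\to M,\qquad h\,dx\otimes P\mapsto P^*(hf^z),\leqno(1.2.2)$$
kills the image of $\nabla$, because $P^*\dd_j+(\dd_jP)^*=0$. Composing it with restriction to $U$ gives
$$\ep:\HH^0(C_A)\to M.$$
We also write $\ep$ for the induced maps $\HH^0(F_pC)\to F_pM$.
\sk
Setting $z=0$ gives the filtered complex $\Cb=C/zC=\Omega_Y^{n+\bullet}(\log E)\otimes\pi^*\D_X$ and maps $\bar\ep:\HH^0(F_p\Cb)\to R_f$. The {\it definition} of the Hodge ideals in \cite[Introduction]{MP1}, which is independent of the resolution, reads
$$f^{-p-1}\,\I^{(D,p)}=\bar\ep\bigl(\HH^0(F_p\Cb)\bigr).\leqno(1.2.3)$$
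(There the image is taken in $\HH^0(\Cb)$, which restriction to $U$ identifies with $R_f\,dx$.)
\msn
{\bf 1.3.~Vanishing.} The logarithmic Akizuki-Nakano theorem, in its relative form, says that for a $\pi$-ample $\Q$-divisor $\Delta$ whose fractional part is supported on $E$,
$$R^q\pi_*\bigl(\Omega_Y^k(\log E)(\lceil\Delta\rceil-E)\bigr)=0\qquad(k+q>n).$$
See \cite[Corollary~2.1.2]{AMPW}; the proof is by classical covering arguments or by the method of Deligne and Illusie. By the construction of $\pi$ there is a $\pi$-ample divisor supported on $E$. Adding a large positive or negative multiple of ${\rm div}\,g$ and scaling down, we get a $\Delta$ with $\lceil\Delta\rceil=E$ and another with $\lceil\Delta\rceil=0$. Thus
$$H^q\bigl(Y,\Omega_Y^k(\log E)\bigr)=H^q\bigl(Y,\Omega_Y^k(\log E)(-E)\bigr)=0\quad(k+q>n).\leqno(1.3.1)$$
These two special cases are due to Saito \cite{Sa5} and Steenbrink \cite{St}, respectively.
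\bs\bs
\centerline{\bf 2. Proof of the main theorem}
\bsn
We identify the image of $\ep$ in (2.1), study the graded complex in (2.2), and set $z=0$ in (2.3).
\msn
{\bf 2.1.~The image of $\ep$.} Put $L_A=\ep(\HH^0(C_A))$. By (1.2.2) this is a left $\D[z]$-submodule of $M$.
\msn
{\bf Proposition.} {\it We have $L_0=V^1B$.}
\msn
{\it Proof.} We check the conditions of the Lemma in (1.1). The map $\eta(\xi,z)\mapsto g\,\eta(\xi,z+1)$ is an isomorphism of complexes $C_A\to C_{A+\pi^*D}$, and it corresponds to $t$ under $\ep$. Hence
$$tL_A=L_{A+\pi^*D}\subset L_A.\leqno(2.1.1)$$
\sk
(a) Since $\pi$ is proper, each $H^q(Y,C^k)=H^q(Y,\Omega_Y^{n+k}(\log E))\otimes_R\D[z]$ is finitely generated over the noetherian ring $\D[z]$. So are $\HH^0(C)$ and $L_0$, and $tL_0\subset L_0$ by (2.1.1).
\sk
(b) Cohomology commutes with direct limits, so $\varinjlim_k\HH^0(C_{-k\pi^*D})=\HH^0(U,C)$. This maps onto $M$, and (2.1.1) gives $\bigcup_kt^{-k}L_0=M$.
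\sk
(c) Take local coordinates adapted to $E$ in which $E_i=\{y=0\}$, and let $\theta=y\dd_y$. Contraction with $\theta$ is the residue on $\Omega^1_Y(\log E)|_{E_i}$, so it defines an operator $\iota$ on $C_A/C_{A+E_i}$ that is independent of the coordinates. Modulo $y$, the Lie derivative along $\theta$ acts on $\Omega_Y^k(\log E)(-A)$ as multiplication by $a_i$, and $\langle\theta,\sigma\rangle=N_iz$. By (1.2.1) and Cartan's formula,
$$\nabla\iota+\iota\nabla=a_i+N_iz\quad\hbox{on}\ \ C_A/C_{A+E_i}.$$
So $a_i+N_iz$ kills $\HH^0(C_A/C_{A+E_i})$, and $(a_i+N_iz)L_A\subset L_{A+E_i}$. Going from $A=0$ to $A=\pi^*D$ one component at a time, we obtain $b(z)L_0\subset tL_0$ with $b(z)=\prod_i\prod_{a=0}^{N_i-1}(a+N_iz)$. The roots of $b$ lie in $(-1,0]$.\qed
\msn
{\bf 2.2.~The graded complex.} Let $S=R[\xi,z]$, a regular ring of dimension $2n+1$. By (1.2.1),
$$K:=\textstyle\bigoplus_p\Gr^F_pC=\bigl(\Omega_Y^{n+\bullet}(\log E)[\xi,z],\ \sigma\wedge\bigr).$$
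We view it as the Koszul complex of the section $\sigma$ of a rank $n$ vector bundle on $Y\times{\mathbb A}^{n+1}$. This variety is proper over ${\rm Spec}\,S=T^*X\times{\mathbb A}^1$.
\msn
{\bf Proposition.} {\it We have $\HH^1(K)=0$, and $f$ acts injectively on $\HH^0(K)$.}
\msn
{\it Proof.} By (1.3.1), both ${\bf R}\Gamma(K)$ and $G:={\bf R}\Gamma(K(-E))$ have cohomology only in degrees $\les0$. This gives the first assertion.
\sk
The wedge product pairs $\Omega_Y^k(\log E)(-E)$ and $\Omega_Y^{n-k}(\log E)$ perfectly into $\omega_Y$, so the $\omega_Y$-dual of $K(-E)$ is isomorphic to $K[-n]$. Grothendieck duality \cite{Ha} therefore gives
$$\HH^0(K)\cong\Ext_S^n(G,S).$$
Let $Q$ be the cone of $f:G\to G$. The kernel of $f$ on $\Ext^n_S(G,S)$ is a quotient of $\Ext_S^n(Q,S)$, and we show that the latter vanishes. The cohomology of $Q$ is finitely generated and lies in degrees $\les0$. Moreover $\Ext_S^k(N,S)=0$ for a finitely generated module $N$ whenever $k<{\rm codim}\,{\rm Supp}\,N$. By the spectral sequence $\Ext^k_S(H^{-l}Q,S)\Rightarrow\Ext_S^{k+l}(Q,S)$, it is thus enough to prove
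$$\dim{\rm Supp}\,Q\les n.\leqno(2.2.1)$$
\sk
A Koszul complex is exact where its section is nonzero. So each point of ${\rm Supp}\,Q$ is the image of a zero $(y,\xi,z)$ of $\sigma$ with $y\in E$. The residue of $\sigma$ along a component $E_i\ni y$ is $N_iz$, hence $z=0$. The vanishing of $\sigma$ then says that the covector $\pi^*\xi$ kills the tangent space at $y$ of the normal crossing stratum through $y$.
\sk
By generic smoothness and noetherian induction, these strata can be cut into finitely many smooth locally closed pieces $W$, each mapped by $\pi$ submersively onto a smooth locally closed subvariety $\pi(W)\subset X$. If $y\in W$, then $\xi$ is conormal to $\pi(W)$ at $\pi(y)$. Thus ${\rm Supp}\,Q$ lies in the finite union of the conormal bundles $T^*_{\pi(W)}X\times\{0\}$, each of dimension $n$. This proves (2.2.1).\qed
\msn
{\bf 2.3.~Proof of Theorems~1 and 2.} We first show that
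$$\ep\bigl(\HH^0(F_pC)\bigr)=V^1B\cap F_pM.\leqno(2.3.1)$$
The inclusion $\subset$ follows from (2.1). For the converse, note that by (1.2.2) the maps $\HH^0(\Gr^F_qC)\to\Gr^F_qM$ induced by $\ep$ are the graded pieces of
$$\HH^0(K)\to\HH^0(U,K)=R_f[\xi,z]\big/\bigl(\xi_j+z\,\dd_j(f)/f\bigr)_j\cong R_f[z]=\Gr^FM.$$
The first arrow is localization at $f$, so these maps are injective by (2.2). Now let $u\in V^1B\cap F_pM$. By (2.1) we can write $u=\ep(c)$ with $c\in\HH^0(F_qC)$ for some $q\ges p$. If $q>p$, then $u$ vanishes in $\Gr_q^FM$. So $c$ vanishes in $\HH^0(\Gr^F_qC)$, and it comes from $\HH^0(F_{q-1}C)$. Repeating this we reach $q=p$, which proves (2.3.1).
\sk
Next, $\HH^1(K)=0$ gives $\HH^1(F_qC)=0$ for all $q$, by induction on $q$. The exact sequence
$$0\to F_{p-1}C\buildrel z\over\longrightarrow F_pC\to F_p\Cb\to0$$
then shows that $\HH^0(F_pC)\to\HH^0(F_p\Cb)$ is surjective. By (1.2.3) and (2.3.1),
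$$f^{-p-1}\,\I^{(D,p)}=(V^1B\cap F_pM)\big|_{z=0}.\leqno(2.3.2)$$
By (1.1.1), the value of $\dt^k\delta$ at $z=0$ is $k!\,f^{-k-1}$. So (2.3.2) is Theorem~2. Modulo $f$, the sum $\sum_kk!\,f^{p-k}h_k$ in (2) equals $p!\,h_p$, and Theorem~1 follows from (1.1.2).\qed
\msn
{\bf Remark.} The following comparison with the earlier proofs is not used above. Let $F^H$ be the filtration on $R_f$ given by the theory of mixed Hodge modules. The formula on which those proofs rest is, in our notation,
$$\textstyle\bigoplus_k(F^H_{p-k}R_f)\,\dt^k\delta=\sum_k\dt^k\bigl(t^{-1}V^1B\cap F_{p-k}M\bigr),$$
see \cite[(1.1.6), (1.1.8--9), (1.2.3)]{Sa6}. Evaluation at $z=1$ sends $\delta$ to $1$, kills $\dt M$, and sends $t^{-1}u$ to $u|_{z=0}$. It turns this formula into $F_p^HR_f=(V^1B\cap F_pM)|_{z=0}$. So to quote the formula for the Hodge ideals is essentially to quote (2.3.2). Conversely, (2.3.2) recovers the equality $F^H_pR_f=f^{-p-1}\I^{(D,p)}$ of \cite{MP1}, and Theorems~1 and 2 hold with either definition of the Hodge ideals.

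\end{document}
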